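\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}\newcommand{\R}{\mathbb R}\newcommand{\G}{\mathbb G}
\newcommand{\ind}{\operatorname{ind}}
\numberwithin{equation}{section}
\title{\bf Existence of maximizers for all Neumann eigenvalues under a curvature upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $K\le0$, and let $\Lambda_k(K,A)$ be the supremum of the $k$-th positive Neumann eigenvalue over simply connected surfaces of area $A$ and Gaussian curvature at most $K$. It is known that $\Lambda_1$ is given by a disk and $\Lambda_2$ by two disjoint equal disks. We prove that for every $k$ the supremum is attained by a union of at most $k$ simply connected surfaces, with curvature bounded in the sense of distributions. Each of them solves an overdetermined obstacle problem. We also show that $k$ equal disks are not optimal for any $k\ge3$, at any curvature bound $K\le0$ and any area. For $k=3$ every maximizer is connected, and maximizing sequences are compact modulo conformal automorphisms. The main step is to rule out the escape of area into a boundary layer. It combines convex duality with a blow-up at a boundary point.

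\vskip0.1in
\noindent{\bf Mathematics Subject Classification:} 35P15; 49Q10; 58J50
\end{abstract}

\section{Introduction and main results}
The maximization of Neumann eigenvalues at fixed area is well understood for the first two positive eigenvalues. The disk maximizes the first, by Szeg\H{o}~\cite{Sz} and Weinberger~\cite{We}. Two disjoint equal disks maximize the second, by Girouard--Nadirashvili--Polterovich~\cite{GNP} and Bucur--Henrot~\cite{BH}. Beyond that, even the existence of an optimal shape is a long-standing problem; see~\cite{He,BMO}. Bucur--Martinet--Oudet~\cite{BMO} obtained existence after replacing domains by densities. Computations of Antunes--Freitas~\cite{AF} indicate that the third eigenvalue has a connected maximizer, and Poliquin--Roy-Fortin~\cite{PR} proved that unions of disks fail to be optimal at one particular high index. For simply connected planar domains, Tang--Wang~\cite{TW} recently proved P\'olya's upper bound at every index; that bound is not attained.

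Szeg\H{o}'s theorem extends to simply connected surfaces with an upper bound $K$ on the Gaussian curvature. This is due to Bandle~\cite{Ba}, with the range of positive $K$ enlarged in~\cite{LL,PS}. Liu--Long--Zou~\cite{LLZ} proved the two-disk bound in this class, as conjectured by Langford--Laugesen~\cite{LL}; see~\cite{WW} for a Robin version. Their supremum is reached only by a degeneration. Two questions follow. Does the pattern continue with $k$ equal disks? If it does not, is there an optimal surface at all? We answer both questions for every $k$ and every $K\le0$.

\paragraph{The class of membranes.}
Fix $K\le0$. A \emph{membrane} is a metric $V|dz|^2$ on the unit disk $\D$ such that $V\in L^1(\D)$, $\log V\not\equiv-\infty$ is subharmonic, and
\begin{equation}\label{eq:curv}
 \Delta\log V+2KV\ge0\quad\text{in }\mathcal D'(\D).
\end{equation}
For smooth positive $V$ this says that the curvature is at most $K$. Cone points of angle greater than $2\pi$ are allowed. The area is $|V|=\int_\D V$. The numbers $0=\lambda_0\le\lambda_1\le\cdots$ are the min--max values of
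\[
 \int_\D|\nabla u|^2\Big/\int_\D u^2V,\qquad u\in H^1(\D)\cap L^2(V\,dx).
\]
A \emph{configuration} is a finite disjoint union of membranes. Its min--max values are those of the direct sum.

Call a membrane \emph{smooth} if $V$ is smooth and positive on $\overline\D$, and put
\[
 \Lambda_k(K,A)=\sup\{\lambda_k(V):\ V\text{ a smooth membrane},\ |V|=A\}.
\]
The surfaces considered in~\cite{LLZ} include the smooth membranes, and each of them is a membrane after a conformal change of coordinates. By Proposition~\ref{prop:approx} below, all these classes have the same supremum. Let $\beta_K(s)$ be the first positive Neumann eigenvalue of the disk of constant curvature $K$ and area $s$. The theorems of~\cite{Ba} and~\cite[Theorems 1.1 and 1.2]{LLZ} give
\begin{equation}\label{eq:known}
 \Lambda_1(K,A)=\beta_K(A),\qquad \Lambda_2(K,A)=\beta_K(A/2).
\end{equation}

\begin{theorem}\label{thm:exist}
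Let $K\le0$, $A>0$ and $k\ge1$. Then $\Lambda_k(K,A)$ is the maximum of $\lambda_k$ over all configurations of area $A$. It is attained by a configuration with at most $k$ components.
\end{theorem}

We call a configuration that attains this maximum a \emph{maximizer}.

\begin{theorem}\label{thm:system}
Let $V$ be a component of a maximizer. There is a finite or countable family $U=(u_i)$ of Neumann eigenfunctions of $V$, with eigenvalue $\Lambda_k(K,A)$ and finite total energy, and there is a function $\psi\in W^{1,1}(\D)\cap C(\D)$, such that in the weak sense
\begin{equation}\label{eq:system}
 \Delta\psi+2KV\psi=V(|U|^2-1),\quad \psi\ge0\quad\text{in }\D,\qquad
 \psi=\partial_\nu\psi=0\quad\text{on }\partial\D .
\end{equation}
The curvature of $V$ equals $K$ on $\{\psi>0\}$. In the interior of $\{\psi=0\}$, the map $U$ is a harmonic map into the unit sphere of $\ell^2$.
\end{theorem}

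\begin{theorem}\label{thm:three}
Let $K\le0$ and $A>0$. Then
\begin{equation}\label{eq:fail}
 \Lambda_k(K,A)>\beta_K(A/k)\qquad\text{for every }k\ge3.
\end{equation}
For $k=3$ every maximizer is connected. Moreover, let $V_n$ be membranes of area $A$ with $\lambda_3(V_n)\to\Lambda_3(K,A)$. After pulling back by automorphisms of $\D$, a subsequence converges in $L^1(\D)$ to a maximizer.
\end{theorem}

\begin{remark}
Thus the degeneration found in~\cite{LLZ} for the second eigenvalue does not occur for the third. On the two-sphere the situation is different: $k$ equal round spheres are optimal for every $k$~\cite{KNPP}.
\end{remark}

\paragraph{Method and related results.}
A maximizing sequence can lose compactness in two ways. It can split into pieces joined by thin necks, and part of its area can drift to $\partial\D$ and become a measure $\sigma$ there.

Splitting is familiar from the existence theory in a conformal class of a closed surface, due to Nadirashvili--Sire~\cite{NS} and Petrides~\cite{Pe}; see also~\cite{KNPP2}. From that theory we borrow the relaxation to measures~\cite{Ko}, the reformulation as a maximization of mass at fixed Morse index~\cite{GNS}, and the idea that a sum of squares of eigenfunctions expresses optimality.

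The boundary measure has no counterpart there. It is a real obstacle, since the closure of the class of membranes contains Steklov problems. We freeze the negative space of the quadratic form, which turns the optimality of a limit into a convex problem. Its Lagrange multiplier produces the eigenfunctions $U$, and no compact Sobolev embedding is needed. These satisfy $|U|\ge1$ on $\partial\D$ and $|U|=1$ almost everywhere with respect to $\sigma$. Near a typical point of $\sigma$, the function $|U|^2$ then decreases linearly into the disk. A small bump of area placed there would improve the limit, so $\sigma=0$.

For \eqref{eq:fail} we glue three disks at a triple junction. The gluing condition has the form $q_i+q_{i+1}=0$ around a cycle, and on an odd cycle it has only the zero solution.

\paragraph{Scope of the main results.}
We do not compute $\Lambda_k$ for $k\ge3$. The maximizers are surfaces, and we do not prove that they are domains in a space form or that their boundaries are smooth. In particular, existence within the smaller class of planar domains remains open. Existence for $K>0$ is not treated, although the junction construction of Proposition~\ref{prop:junction} works for all real $K$.

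\paragraph{Organization.}
Section~\ref{sec:prelim} contains preliminaries and the approximation by smooth membranes. Section~\ref{sec:relax} solves a relaxed problem, and Section~\ref{sec:opt} derives its optimality conditions. Section~\ref{sec:boundary} removes the boundary measure and proves Theorems~\ref{thm:exist} and~\ref{thm:system}. Section~\ref{sec:junction} proves Theorem~\ref{thm:three}.

\section{Analytic and geometric preliminaries}\label{sec:prelim}
\subsection{Weights, measures, and the index}
\paragraph{Conventions.}
Put $\kappa=-2K\ge0$ and $E(u)=\int_\D|\nabla u|^2$. Let $\mathcal S$ consist of the weights of membranes together with $0$. Let $\mathcal M$ be the set of measures $V\,dx+\sigma$, where $V\in\mathcal S$ and $\sigma$ is a finite positive measure on $\partial\D$. We write $|\mu|$ for total mass and $\G$ for the Dirichlet Green operator of $-\Delta$ on $\D$.

For a finite measure $\mu$ on $\overline\D$, let $\ind\mu$ be the largest dimension of a space of Lipschitz functions on which $E(u)-\int u^2d\mu$ is negative definite. The index is invariant under automorphisms of $\D$, monotone in $\mu$, and lower semicontinuous under weak-$*$ convergence. It is at least $1$ if $\mu\ne0$. For a configuration $(V_i)$,
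\begin{equation}\label{eq:index}
 \lambda_k\ge\lambda\quad\Longleftrightarrow\quad\sum_i\ind(\lambda V_i)\le k .
\end{equation}
Here truncation and mollification allow us to use Lipschitz test functions. We take \eqref{eq:index} as the definition of $\lambda_k$ for a finite family of measures.

\begin{lemma}\label{lem:class}
\textup{(i)} The class $\mathcal S$ is preserved by automorphisms, by pointwise maxima, and by $V\mapsto tV$ for $0\le t\le1$.

\textup{(ii)} If $W\in L^1(\D)$ is log-subharmonic, then $W(z)\le(\pi d^2)^{-1}\int_{B(z,d)}W$ whenever $B(z,d)\subset\D$, and $\G[W]\le|W|/4\pi$.

\textup{(iii)} A sequence in $\mathcal M$ of bounded mass has a subsequence converging weak-$*$ to an element of $\mathcal M$. Along it the interior densities converge in $L^1_{\rm loc}(\D)$.
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq:curv} and Kato's inequality. In (ii), $W$ is subharmonic, which gives the first bound. By conformal invariance it suffices to prove the second at the origin. There it is Chebyshev's integral inequality, since the circular means of $W$ increase and $-\log r$ decreases.

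For (iii), the subharmonic functions $\log V_n$ are locally bounded above by (ii). A subsequence therefore tends to $-\infty$ locally uniformly, or converges in $L^1_{\rm loc}$ to a subharmonic function~\cite[Section 3.2]{Ho}. In both cases $V_n$ converges in $L^1_{\rm loc}$, and \eqref{eq:curv} passes to any nonzero limit.
\end{proof}

We refer to multiplication by $t<1$ as \emph{scaling down}. It divides every eigenvalue by $t$. We will often use the fact that a point has zero capacity: logarithmic cutoffs around it have arbitrarily small energy.

\begin{lemma}\label{lem:form}
Let $\mu\ne0$ have no atoms, let $\lambda>0$, and suppose $j=\ind(\lambda\mu)<\infty$. Then $\int u^2d\mu\le C\|u\|_{H^1}^2$. Put $Q(u)=E(u)-\lambda\int u^2d\mu$. There is a closed subspace $X\subset H^1(\D)$ of codimension $j$ such that:
\begin{enumerate}
\item[(a)] $Q\ge0$ on $X$, and $E$ is equivalent to $\|\cdot\|_{H^1}^2$ on $X$;
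\item[(b)] if $u\in X$ and $Q(u)=0$, then $\int\nabla u\cdot\nabla v=\lambda\int uv\,d\mu$ for all $v\in H^1(\D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $p\in\overline\D$ has a neighborhood such that $Q\ge0$ on functions supported in it. Otherwise there are negative functions supported arbitrarily close to $p$. Since $\mu(\{p\})=0$, they can be cut off near $p$ and remain negative. This would give infinitely many negative functions with disjoint supports. A finite partition of unity $\sum\eta_a^2=1$ now yields
$\lambda\int u^2d\mu\le\sum E(\eta_au)\le C\|u\|_{H^1}^2$.

Choose a maximal negative subspace containing the constants, and let $X$ be its $Q$-orthogonal complement. Then $Q\ge0$ on $X$, and (b) follows from the Cauchy--Schwarz inequality for $Q$. Elements of $X$ satisfy $\int u\,d\mu=0$, so the Poincar\'e inequality completes (a).
\end{proof}

A measure satisfying the first bound of Lemma~\ref{lem:form} is called \emph{form bounded}. It charges no set of capacity zero, and we integrate quasi-continuous representatives against it.

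\subsection{Approximation by smooth connected membranes}
\begin{lemma}\label{lem:add}
Let $V$ be a membrane with $\ind(\lambda V)<\infty$, and let $0<\lambda'<\lambda$. There is a membrane $V'$ with $|V'|>|V|$ and $\ind(\lambda'V')\le\ind(\lambda V)$.
\end{lemma}
\begin{proof}
Take the radial weight of the disk of curvature $K-1$ and area $n$, and scale it down to a weight $q_n\in\mathcal S$ of mass $\varepsilon$. It is radially increasing, so the trace inequality on circles gives $\int q_nu^2\le C\varepsilon\|u\|^2_{H^1}$ with $C$ absolute. Let $V'=\max(V,q_n)$. For small $\varepsilon$ we have $\lambda'\int V'u^2\le E(u)$ on the space $X$ of Lemma~\ref{lem:form}. As $n\to\infty$, $q_n\to0$ locally uniformly, so $|V'|\to|V|+\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:approx}
Every configuration of area $A$ satisfies $\lambda_k\le\Lambda_k(K,A)$.
\end{proposition}
\begin{proof}
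Let $0<\lambda<\lambda_k$. By Lemma~\ref{lem:add} we may assume that the area exceeds $A$. Each of the next three steps changes the area, and lowers $\lambda_k$, by an arbitrarily small amount. Scaling down to area $A$ then gives a smooth membrane with $\lambda_k\ge\lambda$.

\emph{Bounded weights.} Let $V$ be a component, let $\lambda$ be a level at which its index is finite, and take $X$ from Lemma~\ref{lem:form}. Put $V_r(z)=r^2V(rz)\in\mathcal S$. Lemma~\ref{lem:class}(ii) and the integrability of $V$ give $\sup V_r=o((1-r)^{-2})$ as $r\uparrow1$.

Fix $\delta>0$, put $\eta=(1-r)/\delta$, and let $S$ be the Euclidean Neumann heat semigroup on $\D$ at time $\eta^2$. It satisfies
\[
 E(Su)\le E(u),\qquad \|u-Su\|_2\le\eta E(u)^{1/2},\qquad
 \|\nabla Su\|_\infty\le C\eta^{-1}E(u)^{1/2}.
\]
In particular $|Su(z/r)-Su(z)|\le C\delta E(u)^{1/2}$ for $|z|<r$. If $Su\in X$, it follows that
\[
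 \|u\|_{L^2(V_r)}\le\|u-Su\|_{L^2(V_r)}+\|Su\|_{L^2(V_r)}
 \le\bigl(o(1)/\delta+C\delta|V|^{1/2}+\lambda^{-1/2}\bigr)E(u)^{1/2}.
\]
The condition $Su\in X$ has codimension at most $\ind(\lambda V)$. Hence, for any $\lambda'<\lambda$, we have $\ind(\lambda'V_r)\le\ind(\lambda V)$ when $r$ is close to $1$.

\emph{Connecting two components.} Transfer two bounded weights to the strip $\R\times(0,\pi)$, where they satisfy $V_i\le Ce^{-2|x|}$. The weight
\[
 V^T=\max\{V_1(x+T,y),\,V_2(x-T,y)\}
\]
defines a membrane with bounded weight on $\D$, and its area tends to $|V_1|+|V_2|$ as $T\to\infty$. Inserting a Neumann condition along $x=0$ can only lower its eigenvalues.

After a translation, the left half is $\{x<T\}$. Its weight lies between $V_1$ and $Ce^{-2|x|}$ and tends pointwise to $V_1$. Consider normalized eigenfunctions on it with bounded eigenvalues. They are bounded in $H^1_{\rm loc}$, and the squares of their cross-sectional $L^2$ norms are $O(1+|x|)$. Subsequential limits are therefore orthonormal in $L^2(V_1)$, and energy does not increase in the limit. So the lower limit of each eigenvalue of the left half is at least the corresponding eigenvalue of $V_1$. The same holds on the right. Iterating, we obtain a single bounded weight.

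\emph{Smoothing.} Replace this weight $V$ by $V_r$, and then by $\exp(\zeta*\log V_r)$, where $\zeta$ is a mollifier of small support. The result is smooth and positive on $\overline\D$, and satisfies \eqref{eq:curv} by Jensen's inequality. These weights are uniformly bounded and can be taken to converge to $V$ in $L^2$. Since $H^1\subset L^4$, the eigenvalues converge.
\end{proof}

\section{The relaxed problem}\label{sec:relax}
A \emph{relaxed configuration} is a finite family of nonzero measures in $\mathcal M$ without atoms. Let $\overline\Lambda$ be the supremum of $\lambda_k$ over relaxed configurations of total mass $A$. Clearly $\overline\Lambda\ge\Lambda_k(K,A)>0$.

A \emph{frame} is a sequence $(g_n)$ of automorphisms of $\D$. Two frames are \emph{independent} if $g_n\circ(g_n')^{-1}$ leaves every compact set of automorphisms.

\begin{lemma}\label{lem:nonvanish}
Let $\mu_n\in\mathcal M$ have no atoms and bounded mass, and suppose $\ind(t\mu_n)\le k$ for some $t>0$. Let $0\le\mu_n'\le\mu_n$ with $\liminf|\mu_n'|>0$. Then, along a subsequence and in some frame, $(g_n)_*\mu_n'$ converges to a measure that is not purely atomic.
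\end{lemma}
\begin{proof}
Suppose not. As in Szeg\H{o}'s argument, the map
\[
 a\longmapsto\int\frac{z-a}{1-\bar az}\,d\mu_n'
\]
extends continuously to $\partial\D$ with the value $-a|\mu_n'|$. It therefore has a zero in $\D$, and we can choose a frame in which $\int z\,d\mu_n'=0$. A limit measure in this frame is purely atomic, and it has no interior atom by Lemma~\ref{lem:class}(ii). Its barycenter is $0$, so it has at least two atoms.

Logarithmic cutoffs around two of these atoms give functions $0\le\eta_n^1,\eta_n^2\le1$ with disjoint supports and energies tending to $0$. Each equals $1$ on a set whose $\mu_n'$-measure is bounded below. The restriction of $\mu_n'$ to either set again has only atomic limits in every frame. We may thus repeat the construction and multiply the cutoffs. After $k$ steps we have $k+1$ functions with disjoint supports, energies tending to $0$, and $L^2(\mu_n)$ norms bounded below. This contradicts $\ind(t\mu_n)\le k$.
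\end{proof}

\begin{lemma}\label{lem:profiles}
Let $\mu_n$ be as in Lemma~\ref{lem:nonvanish}, with $|\mu_n|\to m>0$. Along a subsequence there are $r\le k$ pairwise independent frames $(g_n^i)$ such that each $(g_n^i)_*\mu_n$ converges. The non-atomic parts $\nu_i$ of the limits are nonzero elements of $\mathcal M$, and
\begin{equation}\label{eq:profiles}
 \sum_i|\nu_i|=m,\qquad \sum_i\ind(s\nu_i)\le\liminf_n\ind(s\mu_n)\quad(s>0).
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $r\ge0$ independent frames with nonzero $\nu_i$ have been found. Each limit measure belongs to $\mathcal M$ and has at most $k$ atoms, because every atom supports a negative function in each of its neighborhoods. The atoms lie on $\partial\D$, so $\nu_i\in\mathcal M$.

Along a subsequence, for $i\ne j$, the maps $g_n^i\circ(g_n^j)^{-1}$ converge to a point $p_{ij}\in\partial\D$, locally uniformly on $\overline\D\setminus\{p_{ji}\}$. Let $F_i$ be the finite set formed by the points $p_{ij}$ and the atoms of the $i$-th limit. Given compact sets $C_i\subset\overline\D\setminus F_i$, their preimages $(g_n^i)^{-1}(C_i)$ are disjoint for large $n$. Since $\nu_i(F_i)=0$, a negative subspace for $s\nu_i$ can be chosen to vanish near $F_i$. Pulling these subspaces back proves the inequality in \eqref{eq:profiles}. In particular $r\le k$.

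Let $C_{i,n}$ exhaust $\overline\D\setminus F_i$ sufficiently slowly, and let $\mu_n'$ be the restriction of $\mu_n$ to the complement of their preimages. Then $|\mu_n'|\to m-\sum|\nu_i|$, and in the $i$-th frame every limit of $\mu_n'$ is supported in $F_i$. If $m>\sum|\nu_i|$, Lemma~\ref{lem:nonvanish} supplies a frame in which $\mu_n'$ has a limit that is not purely atomic. This frame must be independent of the previous ones, so $r$ can be increased. The process stops after at most $k$ steps.
\end{proof}

\begin{proposition}\label{prop:relaxed}
The supremum $\overline\Lambda$ is finite and attained. Let $\mu$ be a member of a relaxed maximizer and put $\lambda=\overline\Lambda$. Then $\ind(\lambda\mu)\le k$, and
\begin{equation}\label{eq:massmax}
 |\mu'|\le|\mu|\quad\text{for all non-atomic }\mu'\in\mathcal M
 \text{ with }\ind(\lambda\mu')\le\ind(\lambda\mu).
\end{equation}
\end{proposition}
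\begin{proof}
The terms of a maximizing sequence have at most $k$ members. Pass to a subsequence, discard the members whose mass tends to $0$, and apply Lemma~\ref{lem:profiles} to the others. We obtain a relaxed configuration $(\nu_i)$ of mass $A$ with $\sum\ind(s\nu_i)\le k$ for all $s<\overline\Lambda$. A nonzero non-atomic measure $\nu$ has $\ind(s\nu)\to\infty$ as $s\to\infty$. So $\overline\Lambda<\infty$, and $(\nu_i)$ is a maximizer.

If \eqref{eq:massmax} failed, we could replace $\mu$ by $\mu'$ and scale the configuration down to mass $A$. This would give $\lambda_k>\overline\Lambda$.
\end{proof}

\section{Optimality conditions}\label{sec:opt}
In this section and the next, $\lambda=\overline\Lambda$ and $\mu=V\,dx+\sigma$ is a member of a relaxed maximizer. The case $V=0$ is allowed. The form $Q$ and the space $X$ are those of Lemma~\ref{lem:form}.

\subsection{Admissible variations}
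Put
\[
 w=\G[V],\qquad H=Ve^{\kappa w}.
\]
The function $w$ is bounded by Lemma~\ref{lem:class}(ii), and $\Delta\log H=\Delta\log V-\kappa V$. Thus \eqref{eq:curv} says exactly that $H$ is log-subharmonic. Log-subharmonic functions form a convex cone, so we vary $H$.

Let $\G_V$ be the Dirichlet Green operator of $-\Delta+\kappa V$, defined by exhausting $\D$ with smaller disks. Its kernel is symmetric, and the maximum principle and the resolvent identity give
\begin{equation}\label{eq:green}
 0\le\G_V\le\G,\qquad \kappa\,\G_V[V]\le1,\qquad
 \G_V[Y]=\G\bigl[Y-\kappa V\G_V[Y]\bigr]\quad(Y\in L^1).
\end{equation}
For $a\in\R$ and a bounded log-subharmonic function $W\ge0$, define
\begin{equation}\label{eq:Vdot}
 Y=aV+We^{-\kappa w},\qquad \dot V=Y-\kappa V\G_V[Y].
\end{equation}
When $K=0$ these formulas reduce to $H=V$ and $\dot V=aV+W$.

Let $\mathcal T$ be the convex cone of signed measures
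\[
 \tau=\dot V\,dx+b\,\sigma+f\,ds-t\mu,
\]
where $\dot V$ is given by \eqref{eq:Vdot}, $b\in\R$, $t\ge0$, and $f\ge0$ is continuous on $\partial\D$. We identify $\tau$ with the bounded form $u\mapsto\int u^2d\tau$ on $X$.

\begin{lemma}\label{lem:variation}
If $\tau\in\mathcal T$ and $Q-\lambda\tau\ge0$ on $X$, then $\int d\tau\le0$.
\end{lemma}
\begin{proof}
The function $\phi=\G_V[Y]$ is bounded, by \eqref{eq:green} and Lemma~\ref{lem:class}(ii), and $-\Delta\phi=\dot V$. Choose $C$ so that, for small $\varepsilon>0$,
\[
 (V+\varepsilon Y)e^{-\kappa\varepsilon\phi}\le V+\varepsilon\dot V+C\varepsilon^2(V+W).
\]
Set
\[
 w_\varepsilon=w+\varepsilon\phi+C\varepsilon^2\G[V+W],\qquad
 V_\varepsilon=\bigl((1+\varepsilon a)H+\varepsilon W\bigr)e^{-\kappa w_\varepsilon}.
\]
The first factor of $V_\varepsilon$ is log-subharmonic. Unless it vanishes identically,
\[
 \Delta\log V_\varepsilon\ge-\kappa\Delta w_\varepsilon
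 =\kappa\bigl(V+\varepsilon\dot V+C\varepsilon^2(V+W)\bigr)\ge\kappa V_\varepsilon .
\]
So $V_\varepsilon\in\mathcal S$, and the non-atomic measure
\[
 \mu_\varepsilon=(1-\varepsilon t)\bigl(V_\varepsilon\,dx+(1+\varepsilon b)\sigma+\varepsilon f\,ds\bigr)
\]
belongs to $\mathcal M$. It differs from $\mu+\varepsilon\tau$ by at most $C'\varepsilon^2(\mu+dx+ds)$.

On $X$ we have $Q-\varepsilon\lambda\tau\ge0$ by convexity, hence $\lambda\int u^2d\mu_\varepsilon\le(1+C''\varepsilon^2)E(u)$. Thus $\mu_\varepsilon/(1+C''\varepsilon^2)$ is admissible in \eqref{eq:massmax}. Its mass is $|\mu|+\varepsilon\int d\tau+O(\varepsilon^2)$, and the assertion follows.
\end{proof}

\subsection{The Lagrange multiplier}
\begin{proposition}\label{prop:multiplier}
There is $U=(u_i)\in H^1(\D;\ell^2)$ with
\begin{equation}\label{eq:eigen}
 \int_\D\nabla u_i\cdot\nabla v=\lambda\int u_iv\,d\mu\qquad(v\in H^1(\D)),
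\end{equation}
such that the functions
\[
 \rho=|U|^2,\qquad \chi=\G_V[V(\rho-1)],\qquad P=\rho-1-\kappa\chi
\]
have the following properties.
\begin{enumerate}
\item[(i)] The trace of $\rho$ on $\partial\D$ is at least $1$, and $\rho=1$ holds $\sigma$-almost everywhere.
\item[(ii)] $\int_\D We^{-\kappa w}P\ge0$ for every form bounded log-subharmonic $W$.
\item[(iii)] $\chi=\G[VP]$, and $\int_\D VPh=0$ for every bounded harmonic $h$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Duality.} By Lemma~\ref{lem:variation}, $\tau=0$ maximizes $\int d\tau$ over $\mathcal T$ under the constraint $Q-\lambda\tau\ge0$. Regard forms on $X$ as bounded self-adjoint operators on the Hilbert space $(X,E)$. For $\tau=-\mu$ we have $Q-\lambda\tau=E$, which is an interior point of the positive cone. The Lagrange multiplier theorem for convex programs~\cite[Section 8.3]{Lu} therefore gives a positive continuous linear functional $\Gamma$ with
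\[
 \int d\tau+\Gamma(Q-\lambda\tau)\le0\qquad(\tau\in\mathcal T).
\]
Taking $\tau=0$ gives $\Gamma(Q)=0$. Hence $\int d\tau\le\lambda\Gamma(\tau)$ on $\mathcal T$.

The restriction of $\Gamma$ to compact operators is given by a positive trace-class operator. That is, $\Gamma$ agrees on compact forms with $\Gamma_0(B)=\sum B(v_i)$, where $v_i\in X$ and $\sum E(v_i)<\infty$. Let $B\ge0$ be bounded, and let $\Pi_n$ be finite-rank projections increasing to the identity. Then
\[
 \Gamma(B)\ge\Gamma(B^{1/2}\Pi_nB^{1/2})\longrightarrow\Gamma_0(B).
\]
For $B=Q$ this gives $Q(v_i)=0$ for all $i$. By Lemma~\ref{lem:form}(b), the functions $u_i=\sqrt\lambda\,v_i$ satisfy \eqref{eq:eigen}. It also shows that $\Gamma\le\Gamma_0$ on any difference of a compact form and a nonnegative form. Consequently
\begin{equation}\label{eq:kkt}
 \int(\rho-1)\,d\tau\ge0\quad\text{if }\tau\in\mathcal T\text{ is a compact form minus a nonnegative form.}
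\end{equation}

\emph{Boundary conditions.} The forms $f\,ds$ are compact, so \eqref{eq:kkt} shows that the trace of $\rho$ is at least $1$. Then $1-\min(|U|,1)\in H^1_0(\D)$, so $\rho\ge1$ quasi-everywhere on $\partial\D$, and hence $\sigma$-almost everywhere. The choice $\tau=-\sigma$ gives $\int(\rho-1)\,d\sigma\le0$. This proves (i).

\emph{Interior conditions.} We have $V\chi\in L^1$ because $\G[V]$ is bounded, and $\chi=\G[VP]$ by \eqref{eq:green}. The symmetry of $\G_V$ gives
\[
 \int(\rho-1)\dot V=\int YP .
\]
If $a=0$, then $\dot V$ is a bounded function minus a nonnegative one. So \eqref{eq:kkt} proves (ii) for bounded $W$.

For a general $W$, apply this to $W_r(z)=W(rz)$ and let $r\uparrow1$. The $W_r$ converge to $W$ in $L^1$. They are uniformly form bounded, as one sees by extending and dilating test functions. Put $Y_r=W_re^{-\kappa w}$ and $Y=We^{-\kappa w}$. Then $\int Y_ru^2\to\int Yu^2$, first for Lipschitz $u$ and then for all $u\in H^1$. Dominated convergence in the sum over $i$ gives $\int Y_r\rho\to\int Y\rho$. The functions $\G_V[Y_r]$ are uniformly bounded and converge in $L^1$, so
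\[
 \int Y_r\chi=\int V(\rho-1)\G_V[Y_r]\longrightarrow\int Y\chi .
\]
This proves (ii).

For $a=-1$ and $W=0$ we have $\dot V=-V(1-\kappa\G_V[V])\le0$, so \eqref{eq:kkt} gives $\int VP\le0$. On the other hand, (ii) with $W=He^{th}$ gives $\int VPe^{th}\ge0$ for every real $t$. This function of $t$ therefore has a minimum at $t=0$. Differentiating proves (iii).
\end{proof}

\section{Exclusion of boundary mass and the spectral conclusion}\label{sec:boundary}
\subsection{Absolute continuity}
\begin{lemma}\label{lem:ac}
The measure $\sigma$ is absolutely continuous with respect to arc length. The function $P$ belongs to $W^{1,1}(\D)$ and has trace $\rho-1$. For some $F\in L^1(\D)$,
\begin{equation}\label{eq:neumann}
 \int_\D\nabla P\cdot\nabla\varphi=\int\varphi\,dm\quad(\varphi\in C^\infty(\overline\D)),
 \qquad m=2\lambda\sigma+F\,dx .
\end{equation}
\end{lemma}
\begin{proof}
Let $\theta$ be either the constant $1$ or a compactly supported Lipschitz function on $[0,\infty)$. Test \eqref{eq:eigen} with $\varphi\,\theta(\rho)u_i$ and sum over $i$:
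\begin{equation}\label{eq:test}
 \int\varphi\theta(\rho)|\nabla U|^2+\frac12\int\theta(\rho)\nabla\rho\cdot\nabla\varphi
 +\frac12\int\varphi\theta'(\rho)|\nabla\rho|^2=\lambda\int\varphi\theta(\rho)\rho\,d\mu .
\end{equation}
First let $\varphi$ be positive and harmonic. Take $\theta$ nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[1+\delta,\infty)$. The third term is nonpositive. The right side is at least $\lambda\int\varphi\,d\sigma$ by Proposition~\ref{prop:multiplier}(i). As $\delta\downarrow0$, the second term tends to $\frac12\int\nabla\min(\rho,1)\cdot\nabla\varphi$. This is zero, because $1-\min(\rho,1)\in H^1_0(\D)$. Hence
\[
 \lambda\int\varphi\,d\sigma\le\int_\D\varphi|\nabla U|^2 .
\]
By the Poisson formula, the right side is the integral of $\varphi$ against a fixed function in $L^1(\partial\D)$. So $\sigma$ is absolutely continuous.

By Proposition~\ref{prop:multiplier}(iii), $\chi\in W_0^{1,1}(\D)$ and $\int\nabla\chi\cdot\nabla\varphi=\int VP\varphi$ for all $\varphi\in C^\infty(\overline\D)$. Combining this with \eqref{eq:test} for $\theta=1$ gives \eqref{eq:neumann}, with $F=2\lambda V\rho-2|\nabla U|^2-\kappa VP$.
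\end{proof}

\subsection{Blow-up at a boundary point}
\begin{proposition}\label{prop:nomass}
The measure $\sigma$ is zero.
\end{proposition}
\begin{proof}
Suppose $\sigma\ne0$. Let $Z\subset\partial\D$ be the set where its density is positive. The trace of $P$ vanishes almost everywhere on $Z$. Almost every $p\in Z$ is a density point of $Z$, is a Lebesgue point of the density of $\sigma$, and satisfies $\int_{B(p,R)\cap\D}|F|=o(R)$. Fix such a point.

Transfer everything by a M\"obius map to the upper half-plane $\mathbb H$, with coordinate $z=x+iy$ and with $p=0$. We keep the same letters. Let $d\xi$ denote length on $\R$. For some $s_0>0$,
\begin{equation}\label{eq:lebesgue}
 |m-s_0\,d\xi|(B_R)\le R\,\epsilon(R),\qquad
 \epsilon\text{ bounded},\quad \epsilon(R)\to0\ \text{ as }R\to0 .
\end{equation}

\emph{Representation.} The Neumann kernel of $\mathbb H$ is
\[
 N(z,\zeta)=-\frac1{2\pi}\log\bigl(|z-\zeta|\,|z-\bar\zeta|\bigr).
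\]
By \eqref{eq:neumann}, $m$ has total mass zero and $P$ is its Neumann potential. Transferring the Neumann representation formula from the disk gives
\[
 P(z)=\text{const}+\int\Bigl(N(z,\zeta)+\frac1\pi\log|\zeta+i|\Bigr)dm(\zeta),
\]
both in $\mathbb H$ and for the trace on $\R$. Define
\[
 \widetilde N(z,\zeta)=N(z,\zeta)-\mathbf 1_{\{|\zeta|>1\}}\bigl(N(0,\zeta)+x\,\partial_xN(0,\zeta)\bigr).
\]
Put $P_r(z)=r^{-1}P(rz)$ and $m_r(S)=r^{-1}m(rS)$. Then, for some real numbers $a_r,b_r$,
\begin{equation}\label{eq:rep}
 P_r(z)=a_r+b_rx+\int\widetilde N(z,\zeta)\,dm_r(\zeta).
\end{equation}

\emph{The limit.} Since $\partial_yN(0,\zeta)=0$, Taylor's formula gives $|\widetilde N|\le C|z|^2/|\zeta|^2$ when $|\zeta|>2$ and $|z|\le|\zeta|/2$. When $|\zeta|>2$ and $|z|>|\zeta|/2$, we have
\[
 |\widetilde N|\le C\bigl(\bigl|\log|1-z/\zeta|\bigr|+\bigl|\log|1-z/\bar\zeta|\bigr|+|z|/|\zeta|\bigr).
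\]
Together with the local integrability of the logarithm, these bounds give
\[
 \int_{\mathbb H}\frac{|\widetilde N(z,\zeta)|}{(1+|z|)^6}\,dx\,dy+\int_{-1}^1|\widetilde N(x,\zeta)|\,dx
 \le\frac C{(1+|\zeta|)^2}.
\]
By \eqref{eq:lebesgue} and dominated convergence, $\int(1+|\zeta|)^{-2}d|m_r-s_0\,d\xi|\to0$ as $r\to0$. Also $\int_\R\widetilde N(z,\xi)\,d\xi=-y+\text{const}$. Absorbing this constant into $a_r$, we obtain from \eqref{eq:rep}
\[
 P_r-(a_r+b_rx-s_0y)\longrightarrow0
 \quad\text{in }L^1\bigl(\mathbb H,(1+|z|)^{-6}\bigr)\text{ and in }L^1(-1,1).
\]
Now $P_r$ vanishes on a subset of $(-1,1)$ whose measure tends to $2$. This forces $a_r\to0$ and $b_r\to0$. Therefore $P_r\to-s_0y$ in the weighted $L^1$ space.

\emph{The contradiction.} The density $|z+ir|^{-6}\,dx\,dy$ corresponds on $\D$ to the squared modulus of a bounded holomorphic function. Proposition~\ref{prop:multiplier}(ii) applies to it, and after rescaling it reads
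\[
 \int_{\mathbb H}|z+i|^{-6}e^{-\kappa w(rz)}P_r(z)\,dx\,dy\ge0 .
\]
The factor $e^{-\kappa w}$ lies between a positive constant and $1$. Since $P_r\to-s_0y$, the integral is negative for small $r$.
\end{proof}

\subsection{Completion of the existence proof}
\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Proposition~\ref{prop:relaxed} provides a relaxed maximizer, and it has at most $k$ members. By Proposition~\ref{prop:nomass}, each member is a membrane. Proposition~\ref{prop:approx} then gives $\overline\Lambda\le\Lambda_k(K,A)$, so the two numbers are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Since $\overline\Lambda=\Lambda_k(K,A)$, every maximizer is a relaxed maximizer. Take $U$ from Proposition~\ref{prop:multiplier}, omit its zero components, and put $\psi=-\chi$. The equation and both boundary conditions in \eqref{eq:system} follow from part (iii) of that proposition. As $V$ is locally bounded, elliptic regularity makes $\psi$ continuous in $\D$.

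Let $\nu\ge0$ be smooth and compactly supported in $\D$. For $t\ge0$ the weight $W=He^{-t\G[\nu]}$ is log-subharmonic. Apply (ii) to it, use $\int VP=0$, and differentiate at $t=0$. This gives
\[
 \int\psi\,\nu=-\int VP\,\G[\nu]\ge0,
\]
so $\psi\ge0$.

Next let $\nu$ be the restriction to a compact set of the measure $\Delta\log H=\Delta\log V+2KV$. For $0\le t\le1$, the weight $W=He^{t\G[\nu]}$ is log-subharmonic. It is therefore locally bounded, and it is at most $CH$ near $\partial\D$. So it is form bounded. The same differentiation, justified by dominated convergence, gives $\int\psi\,d\nu\le0$. Thus $\Delta\log V+2KV$ vanishes on $\{\psi>0\}$.

Finally, $|U|=1$ in the interior of $\{\psi=0\}$ by \eqref{eq:system}. There the equation $-\Delta U=\lambda VU$ is the harmonic map equation.
\end{proof}

\section{A triple junction and the third eigenvalue}\label{sec:junction}
\subsection{Three glued disks}
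\begin{proposition}\label{prop:junction}
Let $K\in\R$ and $s_0>0$, with $Ks_0<2\pi$. There is a disk-type surface $Y$ of area $3s_0$ such that $\lambda_3(Y)>\beta_K(s_0)$. It has constant curvature $K$ away from one interior cone point of angle $3\pi$.
\end{proposition}
\begin{proof}
\emph{The model disk.} Let $B$ be the model disk of area $s$ near $s_0$, with geodesic polar coordinates $(r,\vartheta)$, radius $R$ and perimeter $L$. All estimates below are uniform in $s$. Put $\beta=\beta_K(s)$. Its eigenspace is spanned by
\[
 u_0=v(r)\cos\vartheta,\qquad u_1=v(r)\sin\vartheta,\qquad v(R)=1,\quad v'(R)=0;
\]
see~\cite[Lemma 2.3]{LLZ}. Put $M_0=\int_Bu_0^2=\int_Bu_1^2$. Hadamard's formula gives
\begin{equation}\label{eq:hadamard}
 -\beta_K'(s)=\frac{\beta-(2\pi/L)^2}{2M_0}<\frac\beta{2M_0}.
\end{equation}

\emph{The surface.} Cut from $B$ the small cap bounded by the geodesic through the boundary points $\vartheta=\pm\varepsilon$. The cap has area $\alpha\asymp\varepsilon^3$. Call the remaining domain $B_\varepsilon$.

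Take three copies of $B_\varepsilon$, indexed by $i\in\mathbb Z/3$. Glue the half-chord $\vartheta\ge0$ of copy $i$ isometrically to the half-chord $\vartheta\le0$ of copy $i+1$, matching the midpoints of the chords. The result $Y$ is a topological disk of area $3(s-\alpha)$. The seams are geodesic from both sides, so they carry no curvature. The common midpoint is a cone point of angle $3\pi$.

\emph{Transplanting the forms.} Let $d(\vartheta)$ be the radial depth of the cap, extended by zero. Then $d=O(\varepsilon^2)$ and $d'=O(\varepsilon)$. For a smooth cutoff $\zeta$ with $\zeta(0)=1$, the map
\[
 (r,\vartheta)\longmapsto\bigl(r-\zeta((R-r)/\varepsilon)\,d(\vartheta),\ \vartheta\bigr)
\]
takes $B$ onto $B_\varepsilon$ and commutes with $\vartheta\mapsto-\vartheta$. Its differential differs from the identity by $O(\varepsilon)$. It is the identity outside a $C\varepsilon$-neighborhood $O_\varepsilon$ of the point $o=(R,0)$.

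Let $E_\varepsilon$ and $M_\varepsilon$ be the energy and mass forms of $B_\varepsilon$, pulled back to $B$. Put $Q_\varepsilon=E_\varepsilon-\beta M_\varepsilon$, and let $Q_0$ be the corresponding form of $B$. Their difference $\mathcal D=Q_\varepsilon-Q_0$ satisfies
\[
 |\mathcal D(f,h)|\le C\varepsilon\|f\|_{H^1(O_\varepsilon)}\|h\|_{H^1(O_\varepsilon)} .
\]
On $O_\varepsilon$ we have $\nabla u_0=O(\varepsilon)$ and $u_0^2=1+O(\varepsilon^2)$. With $\|\cdot\|$ the norm of $H^1(B)$, it follows that
\begin{gather*}
 \mathcal D(u_0,u_0)=\beta\alpha+O(\varepsilon^5),\qquad
 \mathcal D(u_0,u_1)=0,\qquad \mathcal D(u_1,u_1)=O(\varepsilon^3),\\
 |\mathcal D(u_j,g)|\le C\varepsilon^2\|g\|,\qquad |\mathcal D(g,g)|\le C\varepsilon\|g\|^2 .
\end{gather*}
The second identity holds by symmetry.

A function in $H^1(Y)$ corresponds to a triple $f=(f_i)\in H^1(B)^3$ with
\begin{equation}\label{eq:match}
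 f_i(R,\vartheta)=f_{i+1}(R,-\vartheta)\qquad(0<\vartheta<\varepsilon).
\end{equation}
Impose the three conditions $\int_Bf_i=0$, and write $f_i=p_iu_0+q_iu_1+g_i$ with $g_i\perp1,u_0,u_1$. Then $Q_0(f_i)=Q_0(g_i)\ge c\|g_i\|^2$ by the spectral gap above $\beta$. Summing over $i$ and absorbing the mixed terms, we get
\begin{equation}\label{eq:lower}
 Q_\varepsilon(f)\ge(\beta\alpha-C\varepsilon^4)|p|^2-C\varepsilon^3|q|^2+\frac c2\|g\|^2 .
\end{equation}

\emph{The odd cycle.} Define
\[
 \ell_\pm(h)=\frac2\varepsilon\int_0^{\varepsilon/2}
 \bigl[h(R,\pm(\vartheta+\varepsilon/2))-h(R,\pm\vartheta)\bigr]\,d\vartheta .
\]
These functionals vanish on constants. The scale-invariant trace and Poincar\'e inequalities therefore give $|\ell_\pm(h)|\le C\|\nabla h\|_2$. Moreover $\ell_\pm(u_0)=O(\varepsilon^2)$ and $\ell_+(u_1)=-\ell_-(u_1)\asymp\varepsilon$. By \eqref{eq:match}, $\ell_+(f_i)=\ell_-(f_{i+1})$, and so
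\[
 \varepsilon|q_i+q_{i+1}|\le C\bigl(\|g\|+\varepsilon^2|p|\bigr).
\]
The linear map $q\mapsto(q_i+q_{i+1})_{i\in\mathbb Z/3}$ is invertible. Hence $\varepsilon^2|q|^2\le C(\|g\|^2+\varepsilon^4|p|^2)$. Inserting this in \eqref{eq:lower} gives, for small $\varepsilon$,
\[
 Q_\varepsilon(f)\ge(\beta\alpha-C\varepsilon^4)|p|^2+c'\varepsilon^2|q|^2+c'\|g\|^2 .
\]
On the other hand, $M_\varepsilon(f)\le(1+C\varepsilon)(M_0|p|^2+M_0|q|^2+\|g\|^2)$. Since $\alpha\asymp\varepsilon^3$, it follows that $Q_\varepsilon(f)\ge\frac{3\beta\alpha}{4M_0}M_\varepsilon(f)$ for small $\varepsilon$.

This inequality holds on a subspace of codimension at most three. By the min--max principle and \eqref{eq:hadamard},
\[
 \lambda_3(Y)\ge\beta+\frac{3\beta\alpha}{4M_0}>\beta_K(s-\alpha).
\]
For each small $\varepsilon$, the intermediate value theorem gives an $s$ with $s-\alpha=s_0$.
\end{proof}

With two copies, the map $q\mapsto(q_i+q_{i+1})$ has a kernel and the argument fails. This is consistent with the two-disk theorem of~\cite{LLZ}.

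\subsection{Connectedness and compactness}
\begin{proof}[Proof of Theorem~\ref{thm:three}]
Put $s_0=A/k$ and $\beta=\beta_K(s_0)$. In a conformal disk coordinate, the surface $Y$ of Proposition~\ref{prop:junction} is a membrane: the left side of \eqref{eq:curv} is a positive point mass. Since $\lambda_3(Y)>\beta$, Lemma~\ref{lem:add} gives a membrane $V'$ with $|V'|>3s_0$ and $\ind(\beta V')\le3$.

Adjoin $k-3$ model disks of area $s_0$. The resulting configuration has $\lambda_k\ge\beta$ and area greater than $A$. Scaling down and applying Proposition~\ref{prop:approx} proves \eqref{eq:fail}.

Now let $k=3$ and $\lambda=\Lambda_3(K,A)$. Suppose that a maximizer has at least two components $V_i$. The indices $k_i=\ind(\lambda V_i)$ are positive and have sum at most $3$, so each is $1$ or $2$. By Proposition~\ref{prop:approx}, \eqref{eq:known} and \eqref{eq:fail},
\[
 \beta_K(|V_i|/k_i)\ge\lambda_{k_i}(V_i)\ge\lambda>\beta_K(A/3).
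\]
The function $\beta_K=\Lambda_1(K,\cdot)$ is decreasing, by scaling down. Hence $|V_i|<k_iA/3$ for every $i$. Summing gives $A<A$, a contradiction.

Finally, apply Lemma~\ref{lem:profiles} to a maximizing sequence $V_n$ of membranes. Its profiles form a relaxed maximizer. By Proposition~\ref{prop:nomass} and the connectedness just proved, there is exactly one profile, and it is a membrane $V$ of area $A$. In the corresponding frame, $V_n\to V$ in $L^1_{\rm loc}(\D)$ by Lemma~\ref{lem:class}(iii). Since $|V_n|=|V|$, the convergence holds in $L^1(\D)$.
\end{proof}

\end{document}
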